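\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\op}{\operatorname}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ci}{\mathcal{C}^{\infty}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\quant}{\mathcal{Q}}
\newcommand{\preq}{\operatorname{Preq}}
\newcommand{\ham}{\operatorname{Ham}}
\newcommand{\ca}{\operatorname{Cal}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Td}{\operatorname{Td}}
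\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{A Riemann--Roch formula for the quantization of Hamiltonian diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charles quantized prequantum bundle automorphisms by parallel transport. On K\"ahler manifolds, he computed two terms of the phase of their determinant. We show that on any compact prequantized symplectic manifold, this phase is a Riemann--Roch polynomial of the path plus a function of its endpoint. The latter has a complete expansion, whose first term is given by the Nijenhuis energy. The optimal bound for the defect of the quantization is $n\pi/4$ in dimension $2n$. No coefficient of the phase beyond Shelukhin's is a quasimorphism, and on the round sphere the phase itself is not a quasimorphism at any level.
\end{abstract}

\section{Introduction}

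Geometric quantization produces a Hilbert space once a complex structure has been chosen, and a Hamiltonian diffeomorphism usually moves this structure. Charles \cite{Ch} compensated for this motion by parallel transport along geodesics in the space of almost complex structures. The result is an asymptotic representation. On a K\"ahler manifold, the two leading terms in the phase of its determinant are given by the Calabi morphism and by Shelukhin's quasimorphism \cite{Sh}.

It is natural to ask whether the K\"ahler assumption is needed, what the following terms are, and whether they, or the phase itself, provide new quasimorphisms. These three questions are the subject of the present paper.

\subsection{The maps $\Psi_k$}

Let $(M,\om)$ be a compact connected symplectic manifold of dimension $2n$, with Liouville form $\mu=\om^n/n!$. Let $L$ be a Hermitian line bundle with a connection $\nabla$ of curvature $\frac1i\om$. We denote by $\preq^0$ the identity component of its automorphism group, by $\pi:\preq^0\to\ham$ the projection, and by $\G$ the universal cover of $\preq^0$. A path $\ga=(\ga_t)_{t\in[0,1]}$ starting at the identity has a generating Hamiltonian $(H_t)$. With the conventions of \cite{Ch}, it acts on the sections of $L^k$ according to
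\begin{equation}\label{eq:KS}
\tfrac{d}{dt}(\ga_t)_*=-(\nabla_{X_{H_t}}+ikH_t)(\ga_t)_*,\qquad \om(X_f,\cdot)=-df .
\end{equation}

Let $\J$ be the space of compatible almost complex structures. For $j\in\J$, let $\Delta_k(j)=\nabla^*\nabla$ be the Laplacian of $L^k$. Following \cite{GuUr}, let $\quant_k(j)$ be the sum of its eigenspaces with eigenvalue less than $nk+\sqrt k$, and let $\Pi_k(j)$ be the orthogonal projector onto it. Over a compact family in $\J$ and for large $k$, these spaces form a vector bundle with connection $\Pi_k\circ d$. Unless otherwise stated, $k$ is assumed large in terms of the paths and homotopies under consideration.

The compatible complex structures of $T_xM$ form a Siegel space. Its complex structure at $j$ is $a\mapsto ja$ and its K\"ahler form is $\si_x(a,b)=\frac14\tr(jab)$. We put $\si=\int_M\si_x\,\mu$, a two-form on $\J$. We write $[j,j']$ for the path in $\J$ which is a geodesic over each point of $M$.

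Fix $j_0\in\J$ and set $\Hilb_k=\quant_k(j_0)$. For $\varphi\in\preq^0$, the operator $\Psi_k(\varphi)\in\op{U}(\Hilb_k)$ is $\varphi_*$ followed by the parallel transport along $[\pi(\varphi)_*j_0,j_0]$. The path $\Psi_k(\ga_t)$ defines an element $\wt\Psi_k(\ga)$ of the universal cover $\wt{\op U}(\Hilb_k)$. Let $v_k(\ga)$ be the variation of the argument of $\det\Psi_k(\ga_t)$. Theorem 1.1 of \cite{Ch} asserts that, if $j_0$ is integrable,
\begin{equation}\label{eq:charles}
v_k(\ga)=-\Bigl(\frac k{2\pi}\Bigr)^n\Bigl((k+\la')\ca(\ga)+\tfrac12\Sh_{j_0}(\ga)+\bigo(k^{-1})\Bigr).
\end{equation}
Here $\ca(\ga)=\int_0^1\int_MH_t\,\mu\,dt$ and $\la'=\frac n2\,[c_1(M)c_1(L)^{n-1}]/[c_1(L)^n]$. The function $\Sh_{j_0}$ is Shelukhin's quasimorphism of $\wt\ham$, normalized as in \cite{Ch} and pulled back to $\G$.

We only need the coboundary of $\Sh_{j_0}$. For a function $I$ on $\G$, put $\delta I(\ga,\ga')=I(\ga\ga')-I(\ga)-I(\ga')$. If $\phi=\pi(\ga_1)$ and $\phi'=\pi(\ga'_1)$, let $\triangle(\ga,\ga')$ be the geodesic triangle with vertices $j_0$, $\phi_*j_0$, $\phi_*\phi'_*j_0$, filled by the geodesics issued from $j_0$. Let $\A_{\ga,\ga'}(x)$ be its $\si_x$-area. Then
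\begin{equation}\label{eq:area}
\delta\Sh_{j_0}(\ga,\ga')=\int_{\triangle(\ga,\ga')}\si=\int_M\A_{\ga,\ga'}\,\mu,\qquad |\A_{\ga,\ga'}|<\frac{n\pi}2 .
\end{equation}
The equality is in \cite[Section 1.5]{Sh}. The inequality holds for every geodesic triangle of the Siegel space \cite{DoTo,ClOr}.

\subsection{The Riemann--Roch polynomial and the Nijenhuis energy}\label{sec:def}

By a \emph{family} over a manifold $\Sigma$ we mean a pair $(J,h)$, where $J:\Sigma\to\J$ is a smooth map and $h\in\Om^1(\Sigma,\Ci(M,\R))$. We view $h$ as a one-form on $\Sigma\times M$. A family defines two bundles with connection over $\Sigma\times M$.
\begin{itemize}
\item The first is $L$ with the connection $\nabla+ih$. Its curvature is $\frac1i\om_h$, where $\om_h=\om-dh$.
\item The second is $V=T^{1,0}_JM$. Along $M$ we use the Chern connection of the almost K\"ahler structure. Along the lift $\tilde v=v+X_{h(v)}$ of a vector field $v$ of $\Sigma$, we set $\nabla_{\tilde v}Z=[\tilde v,Z]^{1,0}$.
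\end{itemize}
A path $\ga$ has an associated family over the square $[0,1]^2$, oriented by $ds\wedge dt$: the curve $s\mapsto J(s,t)$ is $[j_0,j_t]$, where $j_t=\pi(\ga_t)_*j_0$, and $h=sH_t\,dt$. The \emph{Riemann--Roch polynomial} of $\ga$ is
\begin{equation}\label{eq:P}
P_k(\ga)=2\pi\int_{[0,1]^2\times M}\exp\Bigl(\frac{k\,\om_h}{2\pi}\Bigr)\Td(V),
\end{equation}
where $\Td(V)$ is the Todd form of the connection. It has degree at most $n+1$ in $k$.

For $j\in\J$, let $(Z_p)$ be a local frame of $T^{1,0}M$, orthonormal for $|Z|^2=-i\om(Z,\bar Z)$. The \emph{Nijenhuis energy} of $j$ is
$$\mathcal E(j)=\int_M\sum_{p<q}|N(\bar Z_p,\bar Z_q)|^2\,\mu,\qquad N(\bar Z,\bar W)=[\bar Z,\bar W]^{1,0}.$$
It defines a $\ham$-invariant one-form $\vartheta$ on $\J$ by $\vartheta_j(a)=d_j\mathcal E(ja)$.

\subsection{Semiclassical results}

From now on, $j_0$ is not assumed to be integrable.

\begin{theo}\label{theo:main}
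There are functions $\rho_\ell:\ham\to\R$, $\ell\geqslant1$, such that for every path $\ga$ and every $m$, with $\phi=\pi(\ga_1)$,
$$v_k(\ga)=P_k(\ga)+\Bigl(\frac k{2\pi}\Bigr)^n\Bigl(\sum_{\ell=1}^mk^{-\ell}\rho_\ell(\phi)+\bigo(k^{-m-1})\Bigr).$$
Moreover:
\begin{enumerate}
\item $P_k(\ga)=-\bigl(\frac k{2\pi}\bigr)^n\bigl((k+\la')\ca(\ga)+\frac12\Sh_{j_0}(\ga)+\bigo(k^{-1})\bigr)$.
\item $\displaystyle\rho_1(\phi)=\frac7{72}\int_{[j_0,\phi_*j_0]}\vartheta$.
\item Two paths with the same $\phi$ give the same value of $v_k-P_k$ for all large $k$. In particular, $v_k(\ga)=P_k(\ga)$ exactly if $\phi=\op{id}$ and $k$ is large.
\end{enumerate}
\end{theo}

So \eqref{eq:charles} holds on every prequantized manifold, and its next term is explicit. On a surface, $\vartheta=0$ and $v_k(\ga)-P_k(\ga)=\bigo(k^{-1})$. This gives an equivalent of $\det\Psi_k(\ga_1)$, whereas \eqref{eq:charles} leaves an error $\bigo(1)$ in its argument. For $n\geqslant2$, non-integrable structures intervene even if $j_0$ is integrable, because geodesics need not stay in the integrable locus.

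Let $\tilde d$ be the bi-invariant length distance on $\wt{\op U}(\Hilb_k)$ defined by the operator norm. Corollary 1.2 of \cite{Ch} bounds the distance from $\wt\Psi_k(\ga\ga')$ to $\wt\Psi_k(\ga)\wt\Psi_k(\ga')$ by $C+\bigo(k^{-1})$, and its proof gives $C=n\pi/4+2\pi$. We identify the error itself and the best constant. Write $T_k(f)=\Pi_kf\Pi_k$, and let $\wt\exp$ be the exponential map of $\wt{\op U}(\Hilb_k)$.

\begin{theo}\label{theo:defect}
For all $\ga,\ga'\in\G$,
\begin{equation}\label{eq:defect}
\tilde d\Bigl(\wt\Psi_k(\ga\ga'),\ \wt\exp\bigl(-\tfrac i2T_k(\A_{\ga,\ga'})\bigr)\wt\Psi_k(\ga)\wt\Psi_k(\ga')\Bigr)=\bigo(k^{-1}).
\end{equation}
Hence $\tilde d(\wt\Psi_k(\ga\ga'),\wt\Psi_k(\ga)\wt\Psi_k(\ga'))<n\pi/4$ for large $k$. The constant $n\pi/4$ is optimal for every $(M,L,j_0)$, and $\sup|\delta\Sh_{j_0}|=\frac{n\pi}2\Vol(M)$.
\end{theo}

By Theorem \ref{theo:main}, there is an expansion
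\begin{equation}\label{eq:I}
v_k(\ga)\sim\Bigl(\frac k{2\pi}\Bigr)^n\sum_{\ell\geqslant-1}k^{-\ell}I_\ell(\ga).
\end{equation}
Since $I_{-1}$ and $I_0$ are quasimorphisms, one may hope that \eqref{eq:charles} is uniform in $\ga$, so that $v_k$ would be a quasimorphism too. For fixed $k$, this question makes sense on the sphere. There the holomorphic sections of $L^k$ form a vector bundle over the whole of $\J$, which agrees with $\quant_k$ on compact families for large $k$. Using this bundle, $v_k$ is defined on all of $\G$ for every $k\geqslant1$.

\begin{theo}\label{theo:no}
\begin{enumerate}
\item For every $(M,L,j_0)$, no non-trivial finite linear combination of the $I_\ell$, $\ell\geqslant1$, is a quasimorphism.
\item On the round sphere with $\deg L=1$, there is no $k\geqslant1$ for which $v_k$ is a quasimorphism.
\end{enumerate}
\end{theo}

In particular the order of the remainder in \eqref{eq:charles} is always sharp, and its constant always depends on $\ga$. We do not obtain closed formulas for the $\rho_\ell$ with $\ell\geqslant2$.

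Let us compare these results with earlier work. The leading term of the curvature of $\quant_k$ is due to Foth and Uribe \cite{FoUr}. Ma and Zhang \cite{MaZh} showed that the curvature of such bundles is a Toeplitz operator. Ioos \cite{Io} proved the analogous statement for the parallel transport and computed its principal symbol. Formula \eqref{eq:defect} is close to his theorem, and to its linear model \cite{KiWu}. The existence of the expansion \eqref{eq:I} follows quickly from the kernel estimates used in \cite{Io}. The main work here is to identify the coefficients and to prove the optimality statements.

For families of integrable structures, the determinant line can be studied through the Quillen metric. See \cite{KMMW} for Chern--Simons phases on surfaces and \cite{Eu} for the associated moment maps. The quantization of Hamiltonian loops was described up to $\bigo(k^{-1})$ by Charles and Polterovich \cite{ChPo}, on K\"ahler manifolds satisfying a condition on $c_1$. The use of the family index for such loops goes back to Savelyev and Shelukhin \cite{SaSh}.

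\subsection{Plan of the article}

In Section \ref{sec:fam} we express the coboundaries of $v_k$ and $P_k$ through two closed forms on $\J$, and we treat loops. In Section \ref{sec:curv} we compare these forms. The key point is that the second term of the trace of the curvature is determined by two examples. Section \ref{sec:proof1} contains the proof of Theorem \ref{theo:main}, and Section \ref{sec:proof2} those of Theorems \ref{theo:defect} and \ref{theo:no}.

\section{Families over a surface}\label{sec:fam}

\subsection{Coboundaries}

A family $(J,h)$ over a compact manifold $\Sigma$ gives the bundle $J^*\quant_k$ the connection
\begin{equation}\label{eq:conn}
\nabla_v=\Pi_k\bigl(\partial_v+\nabla_{X_{h(v)}}+ikh(v)\bigr).
\end{equation}
Let $\Om_k(J,h)$ be $i$ times the trace of its curvature. Let $\Theta_k(J,h)$ be the part of degree two of $2\pi\int_M\exp(k\om_h/2\pi)\Td(V)$. These forms on $\Sigma$ are closed and compatible with pull-backs. Taking $h=0$, we get closed two-forms $\Om_k$ and $\Theta_k$ on $\J$.

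A map $g:\Sigma\to\preq^0$ acts on $\Sigma\times L$, and so transforms a family into another one. The vectors $\tilde v$ span the $\om_h$-orthogonal of $TM$, so all our connections are transformed accordingly. The two forms are therefore unchanged. By \eqref{eq:KS}, the family $(j_t,H_tdt)$ over $[0,1]$ is the transform by $\ga$ of the constant family $(j_0,0)$.

Consider the family associated with $\ga$. The holonomy of \eqref{eq:conn} around the boundary of $[0,1]\times[0,t]$ is $\Psi_k(\ga_t)$. Consequently
\begin{equation}\label{eq:both}
v_k(\ga)=\int_{[0,1]^2}\Om_k(J,h),\qquad P_k(\ga)=\int_{[0,1]^2}\Theta_k(J,h).
\end{equation}
The next lemma is a variant of the general principle of \cite[Section 1.5]{Sh}.

\begin{lemma}\label{lem:cob}
The numbers $v_k(\ga)$ and $P_k(\ga)$ depend only on the class of $\ga$ in $\G$, and
$$\delta v_k(\ga,\ga')=\int_{\triangle(\ga,\ga')}\Om_k,\qquad\delta P_k(\ga,\ga')=\int_{\triangle(\ga,\ga')}\Theta_k .$$
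\end{lemma}

\begin{proof}
Two piecewise smooth families over a disc with the same pull-back to the boundary are homotopic relative to the boundary: interpolate $J$ by geodesics and $h$ linearly. By Stokes' theorem, \eqref{eq:both} may thus be computed with any filling of the loop made of $(j_t,H_tdt)$ followed by $([j_1,j_0],0)$.

If $g$ is a homotopy of paths with fixed endpoints, both forms vanish for the family $g\cdot(j_0,0)$. Attaching this family to the square proves the first claim. Next, represent $\ga\ga'$ by $(\ga_t)$ followed by $(\ga_1\ga'_t)$. A filling consists of the square of $\ga$, the transform by $\ga_1$ of the square of $\ga'$, and $\triangle(\ga,\ga')$ with $h=0$.
\end{proof}

Let $\ga^c$ be the path generated by the constant Hamiltonian $c$.

\begin{lemma}\label{lem:unique}
Two real functions on $\G$ which have the same coboundary and agree on all the $\ga^c$ are equal.
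\end{lemma}

\begin{proof}
Their difference is a morphism. We have $\G\simeq\R\times\wt\ham$, the first factor consisting of the $\ga^c$ \cite[Section 2.3]{Ch}, and $\wt\ham$ is perfect \cite{Ba}.
\end{proof}

\subsection{Loops}

Let $D_k$ be the spin$^c$ Dirac operator on $\Om^{0,\bullet}(M,L^k)$. We use the following facts from \cite[Theorem 1.1, Corollary 1.2 and its proof]{MM02}. They hold uniformly on compact families in $\J$.
\begin{itemize}
\item The non-zero spectrum of $D_k^2$ is larger than $2k-C$. For large $k$, the kernel of $D_k$ consists of even forms.
\item For $\psi\in\Ci(M,L^k)$, $\bigl|\|D_k\psi\|^2-\langle(\Delta_k-nk)\psi,\psi\rangle\bigr|\leqslant C\|\psi\|^2$.
\item For large $k$, the restriction of $\Delta_k-nk$ to $\quant_k$ has norm at most $C$, and
\begin{equation}\label{eq:RR}
\dim\quant_k=\dim\ker D_k=\int_Me^{k\om/2\pi}\Td(M).
\end{equation}
\end{itemize}
Hence a unit vector of $\quant_k$ lies within $\bigo(k^{-1/2})$ of $\ker D_k$. So the orthogonal projection $\quant_k\to\ker D_k$ is an isomorphism for large $k$. It is equivariant under $\preq^0$.

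\begin{prop}\label{prop:loop}
If $\pi(\ga_1)=\pi(\ga'_1)$, then $(v_k-P_k)(\ga)=(v_k-P_k)(\ga')$ for large $k$.
\end{prop}

\begin{proof}
For $\ga^c$ we have $J=j_0$ and $\om_h=\om-c\,ds\wedge dt$. By \eqref{eq:RR},
\begin{equation}\label{eq:centre}
v_k(\ga^c)=P_k(\ga^c)=-kc\dim\Hilb_k .
\end{equation}
Now let $\ga$ be a loop of $\preq^0$, constant near its base point. Choose a filling which is a product near the boundary, and glue it by $\ga$ to the constant family over a second disc. We obtain a fibration $\mathcal M\to S^2$ with fibre $M$, bundles $L$ and $V$ over $\mathcal M$, and a bundle $\quant_k$ over $S^2$. The second disc contributes nothing to our integrals, so
$$v_k(\ga)=2\pi\int_{S^2}c_1(\quant_k),\qquad P_k(\ga)=2\pi\int_{\mathcal M}\op{ch}(L^k)\Td(V).$$
Since $\quant_k$ is isomorphic to the index bundle of $D_k$, these numbers are equal by the index theorem for families \cite{AtSi}.

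Finally, if $\pi(\ga''_1)=\op{id}$, the triangle $\triangle(\ga,\ga'')$ is degenerate for every $\ga$, so $v_k$ and $P_k$ are additive on the pair $(\ga,\ga'')$. Such a $\ga''$ is the product of a loop and of some $\ga^c$. Hence multiplication by $\ga''$ does not change $v_k-P_k$.
\end{proof}

\section{The curvature of the quantum bundle}\label{sec:curv}

The curvature of $\Pi_k\circ d$ is $R_k(a,b)=\Pi_k[\partial_a\Pi_k,\partial_b\Pi_k]$, and $\Om_k=i\tr R_k$.

\subsection{Kernel expansions}

Consider an expression in $j\in\J$ and in tangent vectors $a,b,\dots$ at $j$. We say that it has \emph{weight} $w$ if, in Darboux charts, it is a universal sum of monomials in the partial derivatives of $j,a,b,\dots$, each containing $w$ derivatives in total, with coefficients smooth in the value of $j$. A \emph{natural two-form of weight $w$} is a form
$$\Xi_j(a,b)=\int_Mq(j;a,b)\,\mu$$
whose density $q$ has weight $w$, is bilinear and alternating in $(a,b)$, and does not depend on the chart. It is defined on all compact symplectic manifolds of dimension $2n$ at once.

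For $x$ in a Darboux chart, trivialize $L$ by parallel transport along the segments issued from $x$. Let
$$B_x(u,v)=(2\pi)^{-n}\exp\bigl(-\tfrac14|u-v|_{j(x)}^2-\tfrac i2\om(u,v)\bigr)$$
be the kernel of the Bargmann projector of $(T_xM,j(x))$. Let $(G_k)$ be a sequence of operators depending smoothly on $j$ in a compact family. We call it \emph{admissible} if its kernel is $\bigo(k^{-\infty})$ away from the diagonal and if, for every $m$ and for $|u|,|v|\leqslant\ep\sqrt k$,
\begin{multline}\label{eq:adm}
k^{-n}G_k\Bigl(x+\frac u{\sqrt k},x+\frac v{\sqrt k}\Bigr)=\sum_{r<m}k^{-r/2}p_r(u,v)B_x(u,v)\\
+\bigo\bigl(k^{-m/2}(1+|u|+|v|)^{C}e^{-|u-v|/C}\bigr)+\bigo(k^{-\infty}).
\end{multline}
Here $p_r$ is a polynomial with the parity of $r$, depending smoothly on $x$ and on the parameters, and $C$ may depend on $m$. The same estimates are required for all derivatives.

The sequence $(\Pi_k)$ is admissible, with $p_0=1$. This is the expansion of Ma and Marinescu \cite[Theorem 1.19]{MM08}, with the remainder of Kordyukov \cite[Theorem 1]{Ko}. Three comments are in order.
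\begin{itemize}
\item These references use normal coordinates. The change of chart and of trivialization is made by Taylor's formula, and preserves the form of \eqref{eq:adm}.
\item The estimates are uniform in the parameters and can be differentiated with respect to them; see \cite[Section 2.2]{Io}. The second point also follows from the first by interpolation, since the Riesz formula bounds each derivative of the kernel by a power of $k$.
\item The coefficients of $p_r$ have weight $r$. Indeed, $p_rB_x$ is the coefficient of $t^r$ in the formal Riesz projector of the Laplacian rescaled by $t=k^{-1/2}$. In this operator, $j$ appears only through the Taylor series of $j(x+tu)$.
\end{itemize}

Admissible sequences are stable under products, multiplication by smooth functions and differentiation in the parameters. The coefficients are obtained by performing these operations on the expansions \cite{ILMM,Ko}, and the weights add up. By parity,
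$$\tr G_k\sim\Bigl(\frac k{2\pi}\Bigr)^n\sum_{\ell\geqslant0}k^{-\ell}\int_Mp_{2\ell}(0,0)\,\mu .$$
Applying this to $iR_k(a,b)$ gives the following result.

\begin{prop}\label{prop:exp}
Uniformly on compact families, $\Om_k\sim(\frac k{2\pi})^n\sum_{\ell\geqslant0}k^{-\ell}\Om^{(\ell)}$, where $\Om^{(\ell)}$ is a closed natural two-form of weight $2\ell$.
\end{prop}

The next lemma is the first step of the Toeplitz criterion of \cite{MM08b}.

\begin{lemma}\label{lem:small}
If $G_k=\Pi_kG_k\Pi_k$ is admissible and $p_0=0$, then $\|G_k\|=\bigo(k^{-1})$.
\end{lemma}

\begin{proof}
The operator with kernel $p_1B_x$ is unchanged by composition with $B_x$ on either side. So $p_1$ is holomorphic in $u$ and antiholomorphic in $v$. Expand the diagonal value of $G_k$ at $x+u/\sqrt k$ from the centre $x$, and then from that point itself. This gives $p_1(u,u)=p_1(0,0)$, which is zero by parity. Hence $p_1=0$, and the Schur test concludes.
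\end{proof}

Similarly, write $\Theta_k=(\frac k{2\pi})^n\sum_{\ell=0}^nk^{-\ell}\Theta^{(\ell)}$. If $F$ is the curvature of $V\to\J\times M$, then
\begin{equation}\label{eq:Theta}
\Theta^{(0)}=\frac i2\int_M\tr F\wedge\mu,\qquad
\Theta^{(1)}=\frac1{24}\int_M\bigl(\tr F^2-3(\tr F)^2\bigr)\wedge\frac{\om^{n-1}}{(n-1)!}.
\end{equation}
The form $\Theta^{(1)}$ is natural of weight two. Since $V$ is the range of $\frac12(1-ij)$, we have $F(a,b)=-\frac18(1-ij)[a,b]$ for $a,b\in T_j\J$. Therefore
\begin{equation}\label{eq:trF}
i\tr F(a,b)=-\si_x(a,b),\qquad\Theta^{(0)}=-\tfrac12\si .
\end{equation}

\subsection{The flat torus}\label{sec:flat}

Let $M$ be a prequantized quotient of $\C^n$ by a lattice, with $\om=\sum dx_p\wedge dy_p$. Put $z_p=(x_p+iy_p)/\sqrt2$, $\partial_p=\partial/\partial z_p$ and $\partial_{\bar p}=\partial/\partial\bar z_p$. Repeated indices are summed. A structure $j\in\J$ is described by a function $\nu$ with values in symmetric matrices, such that the vectors $\bar Z_p=\partial_{\bar p}+\nu_{pq}\partial_q$ span $T^{0,1}M$. This is a holomorphic coordinate on $\J$. The frame $(Z_p)$ is orthonormal up to $\bigo(\nu^2)$.

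We denote by $\al,\be$ the variations of $\nu$ corresponding to tangent vectors $a,b$. At $\nu=0$, we have $a\partial_{\bar p}=-2i\al_{pq}\partial_q$. So $\si_x(a,ja)=2|\al|^2$, where $|\al|^2=\sum|\al_{pq}|^2$.

We now compute $R_k$ at $\nu=0$. For $n=1$ and constant $\al$, this is the computation of the Hall viscosity in \cite{ASZ}. The operators $A_p=k^{-1/2}\nabla_{\bar p}$ satisfy $[A_p,A_q^*]=\delta_{pq}$, and $\Delta_k=nk+2k\mathcal N$ with $\mathcal N=A_p^*A_p$. Thus $L^2(M,L^k)$ is the tensor product of $\quant_k$ with the Bargmann space in variables $w_1,\dots,w_n$, where $A_p^*=w_p$, $A_p=\partial/\partial w_p$ and $\|w^m\|^2=m!$.

The variation of the inverse metric is $2\al_{pq}\partial_p\otimes\partial_q$ plus its conjugate, and the volume form is fixed. Hence
$$\partial_a\Delta_k=-2k\bigl(A_p^*\al_{pq}A_q^*+A_p\bar\al_{pq}A_q\bigr).$$
Differentiating $[\Delta_k,\Pi_k]=0$ gives $(\partial_a\Pi_k)\Pi_k=W_\al$, and so
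\begin{equation}\label{eq:W}
R_k(a,b)=W_\al^*W_\be-W_\be^*W_\al,\qquad\text{where }W_\al=\mathcal N^{-1}A_p^*\al_{pq}A_q^*\Pi_k .
\end{equation}
In particular $\Om^{(\ell)}$ is of type $(1,1)$ at $\nu=0$. It is also translation invariant. So it is determined by the numbers $\Om^{(\ell)}(a,ja)$ for $\al=e\al^0$, where $\al^0$ is constant and $e$ is a character of the torus.

For such an $\al$, write $\partial_{\bar p}e=\la_pe$, $\zeta=\la/\sqrt k$ and $r=|\zeta|^2$. Then $A_pe=e(A_p+\zeta_p)$ and $eA_q^*=(A_q^*-\bar\zeta_q)e$. If $\psi\in\quant_k$, the section $e\psi$ is a joint eigenvector of the $A_p$. It is thus equal to $\exp(\zeta\cdot w-r/2)\otimes\psi'$ with $\|\psi'\|=\|\psi\|$. It follows that $W_\al^*W_\al$ is the scalar
\begin{equation}\label{eq:Phi}
\Phi=\exp(-r)\,\bigl\|\mathcal N^{-1}\bigl(\al^0_{pq}w_p(w_q-\bar\zeta_q)\exp(\zeta\cdot w)\bigr)\bigr\|^2,
\end{equation}
and that $\Om_k(a,ja)=-2\Phi\,(k/2\pi)^n\Vol(M)$.

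\begin{prop}[\cite{FoUr}]\label{prop:FU}
On any $M$, $iR_k(a,b)=-\frac12T_k(\si_x(a,b))+\bigo(k^{-1})$ in operator norm, and $\Om^{(0)}=-\frac12\si$.
\end{prop}

\begin{proof}
For $\zeta=0$ we get $\Phi=\frac12|\al|^2$. By polarization, the first formula holds without remainder for constant $j,a,b$ on a torus. The coefficient $p_0$ of $iR_k+\frac12T_k(\si_x)$ depends only on the values of $j,a,b$ at $x$, so it always vanishes. Now apply Lemma \ref{lem:small}.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $\al=e\al^0$ be as above. Set $D=|\al^0\bar\la|^2\Vol(M)$ and $E=|\la|^2|\al^0|^2\Vol(M)-D$. Then at $\nu=0$,
$$\Om^{(1)}(a,ja)=-\tfrac13D+\tfrac59E,\quad\Theta^{(1)}(a,ja)=-\tfrac13D+\tfrac16E,\quad d\vartheta(a,ja)=-4E .$$
\end{lemma}

\begin{proof}
Put $Q=\al^0_{pq}w_pw_q$, $l=\al^0_{pq}w_p\bar\zeta_q$ and $d=|\al^0\bar\zeta|^2$. Modulo $\bigo(r^2)$, only the components of degree $1$, $2$ and $3$ in $w$ contribute to \eqref{eq:Phi}. Their squared norms are, to that order,
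\begin{gather*}
\|l\|^2=d,\qquad\tfrac14\|Q-(\zeta\cdot w)l\|^2=\tfrac12|\al^0|^2-d+\bigo(r^2),\\
\tfrac19\|(\zeta\cdot w)Q\|^2=\tfrac29r|\al^0|^2+\tfrac49d .
\end{gather*}
So $\Phi=\frac12|\al^0|^2+\frac16d-\frac5{18}(r|\al^0|^2-d)+\bigo(r^2)$. This proves the first formula.

Consider now the family $\nu=(s+it)\al$. The Chern connection is Hermitian and satisfies $\nabla_{\bar Z}W=[\bar Z,W]^{1,0}$. We have $[\bar Z_m,Z_p]^{1,0}=-(\partial_p\nu_{mq})Z_q+\bigo(\nu^2)$. So to first order, its matrix in the frame $(Z_p)$ is
\begin{equation}\label{eq:chern}
s(\xi-\xi^*)+it(\xi+\xi^*),\qquad\xi_{qp}=-\partial_p\al_{mq}\,d\bar z_m .
\end{equation}
At $s=t=0$, the frame is parallel in the directions $\partial_s,\partial_t$, and $F$ vanishes along $M$. Hence
$$\tr F^2=-2i\,ds\wedge dt\wedge\tr\bigl((\xi-\xi^*)\wedge(\xi+\xi^*)\bigr).$$
Its product with $\om^{n-1}/(n-1)!$ is $4|\xi|^2ds\wedge dt\wedge\mu$. In the same way, $(\tr F)^2$ gives $4|\tr\xi|^2ds\wedge dt\wedge\mu$. Since $\int|\xi|^2\mu=D+E$ and $\int|\tr\xi|^2\mu=D$, the second formula follows from \eqref{eq:Theta}.

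Finally, $N(\bar Z_p,\bar Z_q)=N_{pqm}Z_m$ with
\begin{equation}\label{eq:N}
N_{pqm}=\partial_{\bar p}\nu_{qm}-\partial_{\bar q}\nu_{pm}+\bigo(|\nu|\,|d\nu|).
\end{equation}
Thus $\mathcal E=(s^2+t^2)E$ up to terms of order three. As $\vartheta=\partial_t\mathcal E\,ds-\partial_s\mathcal E\,dt$ on this family, $d\vartheta(\partial_s,\partial_t)=-4E$ at the origin.
\end{proof}

For some variations we shall need all the orders.

\begin{lemma}\label{lem:all}
Assume that $\al$ and $\be$ depend only on $y_1$, and that their only non-zero entries are $\al_{11}$ and $\be_{11}$. Then at $\nu=0$,
$$\Om^{(\ell)}(a,b)=-2f_\ell\op{Im}\int_M\bar\al_{11}\bigl(-\tfrac12\partial_{y_1}^2\bigr)^\ell\be_{11}\,\mu,\qquad f_\ell=(-1)^{\ell+1}\frac{\ell^2+\ell-1}{(\ell+2)!}\neq0 .$$
\end{lemma}

\begin{proof}
For $\al^0_{11}=1$ and $\zeta=(\zeta_1,0,\dots,0)$, formula \eqref{eq:Phi} reads
$$\Phi=\exp(-r)\sum_{m\geqslant1}\frac{r^{m-2}(m-1-r)^2}{m!}=\frac{1+r-(1+r)^2\exp(-r)}{r^2}=\sum_{\ell\geqslant0}f_\ell r^\ell .$$
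Furthermore $-\frac12\partial_{y_1}^2e=kr\,e$. The integer $\ell^2+\ell-1$ is odd, so $f_\ell\neq0$.
\end{proof}

\subsection{Closed natural forms of weight two}

\begin{lemma}\label{lem:rigid}
Let $n\geqslant2$, and let $\Xi$ be a natural two-form of weight two. Assume that:
\begin{enumerate}
\item on a torus, $\Xi$ is closed and vanishes at the flat structure;
\item on the product of a round sphere and a flat torus, $\Xi(a,ja)=0$ for the constant variations $a$ of the second factor.
\end{enumerate}
Then $\Xi=0$ on every manifold.
\end{lemma}

\begin{proof}
\emph{Step 1: the possible terms.} We use the Chern connection. Its torsion is given by $N$. It is trace free, so we can integrate by parts as usual. By the first Bianchi identity, the curvature is the sum of a tensor $K_{p\bar qr\bar s}$ with the K\"ahler symmetries, of terms linear in $\nabla N$, $\nabla\bar N$, and of terms in $N\otimes\bar N$ \cite[Section 2]{TWY}.

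In normal coordinates and in a radially parallel unitary frame, the Taylor coefficients of the structure are polynomials in the covariant derivatives of the torsion and the curvature. By Weyl's theorem for $\op U(n)$, applied as in \cite{ABP}, the density of $\Xi$ is a linear combination of complete contractions of $a$, $b$, $N$, $\bar N$, $K$ and their covariant derivatives. Here $\nabla$ and $N$ have weight one, and $K$ has weight two.

Integrating by parts and commuting derivatives, we reduce the terms where both derivatives fall on $a,b$ to a contraction of $a$ with the symmetrized $\nabla^2b$. This contraction is zero, because $\Xi$ vanishes at the flat structure. We antisymmetrize the remaining density and complexify it. We write $\al$ for tangent vectors to $\J$ of type $(1,0)$, and $\bar\be,\bar\be'$ for those of type $(0,1)$.

The centre of $\op U(n)$ acts with exponent $2$ on $\al$, $3$ on $N$, $\pm1$ on $\nabla$ and $0$ on $K$, and the total exponent must vanish. Moreover $N_{pqr}=-N_{qpr}$, and $\al,\be,\be'$ are symmetric. After one more integration by parts to remove $\nabla N$, the only possibilities are
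\begin{align*}
\Xi(\al,\bar\be)&=\int_M\bigl(\kappa_1K_{p\bar pr\bar r}\al_{qs}\bar\be_{qs}+\kappa_2K_{p\bar qr\bar r}\al_{ps}\bar\be_{qs}\\
&\qquad\qquad+\kappa_3K_{p\bar qr\bar s}\al_{pr}\bar\be_{qs}+U(N,\bar N,\al,\bar\be)\bigr)\mu,\\
\Xi(\bar\be,\bar\be')&=\int_MN_{pqr}\bigl(\kappa_4(\nabla_{\bar s}\bar\be_{pr})\bar\be'_{qs}+\kappa_5\bar\be_{pr}\nabla_{\bar s}\bar\be'_{qs}\bigr)\mu-(\be\leftrightarrow\be').
\end{align*}
Here the $\kappa_i$ are constants and $U$ is an invariant multilinear form. The part of type $(2,0)$ is the conjugate of the last line. The second assumption gives $\kappa_1=0$.

\emph{Step 2: closedness at the flat structure.} By \eqref{eq:chern}, we can choose the sign of $K$ so that
$$K_{p\bar qr\bar s}=\partial_p\partial_r\nu_{qs}+\partial_{\bar q}\partial_{\bar s}\bar\nu_{pr}$$
to first order in $\nu$. In the coordinate $\nu$, closedness implies
\begin{equation}\label{eq:closed}
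\partial_\al\Xi(\bar\be,\bar\be')-\partial_{\bar\be}\Xi(\al,\bar\be')+\partial_{\bar\be'}\Xi(\al,\bar\be)=0 .
\end{equation}
At $\nu=0$, only the variations of $K$ and $N$ contribute to this equation, and $U$ does not appear.

Let $e,e'$ be characters, with associated vectors $\la,\la'$, and put $m=\la+\la'$. Let $\bar\be$ and $\bar\be'$ have the single non-zero entries $\bar\be_{11}=e$ and $\bar\be'_{22}=e'$. Let $\al_{pq}=(ee')^{-1}u_pu_q$ with $u\in\C^n$. In view of \eqref{eq:N}, equation \eqref{eq:closed} becomes
\begin{multline*}
\kappa_2u_1u_2(\la'_1\la'_2-\la_1\la_2)+\kappa_3\bigl((\la'_1)^2u_2^2-\la_2^2u_1^2\bigr)\\
=(m_1u_2-m_2u_1)\bigl(u_1(\kappa_4\la_2+\kappa_5\la'_2)+u_2(\kappa_4\la'_1+\kappa_5\la_1)\bigr).
\end{multline*}
This holds for $\la,\la'$ in a lattice of $\C^n$, hence identically. The coefficient of $u_1^2$ gives
$$\kappa_3\la_2^2=(\la_2+\la'_2)(\kappa_4\la_2+\kappa_5\la'_2).$$
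So $\kappa_5=\kappa_4=\kappa_3=0$, and then $\kappa_2=0$.

\emph{Step 3: the quadratic term.} Now $\Xi$ is of type $(1,1)$, with density $U$. Choose $\nu$ vanishing at a point $x$, with an arbitrary first derivative there. At this structure, and for the variation $\al'=\nu$, closedness gives
$$\partial_{\al'}\Xi(\al,\bar\be)=\partial_\al\Xi(\al',\bar\be).$$
No derivative of $\bar\be$ occurs, so the two integrands agree at $x$. The right one vanishes there, because $\al'(x)=0$. For $z\in\C$ close to $1$, the structure $z\nu$ has the same value at $x$ as $\nu$, and its Nijenhuis tensor at $x$ is $zN(x)$ by \eqref{eq:N}. So the left integrand at $x$ is $U(N(x),\bar N(x),\al,\bar\be)$. By Darboux's theorem, every value of the Nijenhuis tensor arises in this way. Hence the term $U$ vanishes too.
\end{proof}

\begin{prop}\label{prop:second}
On any $M$, we have $\Om^{(1)}=\Theta^{(1)}-\frac7{72}d\vartheta$.
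\end{prop}

\begin{proof}
The form $\Xi=\Om^{(1)}-\Theta^{(1)}+\frac7{72}d\vartheta$ is closed and natural of weight two. Suppose that $n\geqslant2$. At the flat structure, $\Xi$ is of type $(1,1)$, since two derivatives cannot compensate an exponent $\pm4$. It vanishes there by Lemma \ref{lem:flat}, because $\frac59-\frac16-\frac{28}{72}=0$.

On the product of a sphere and a torus, $\quant_k$ is the tensor product of the quantum spaces of the factors. For a constant variation of the torus, \eqref{eq:Phi} gives $\Om_k(a,ja)=-|\al|^2\dim\quant_k$. The multiplicativity of the Todd form, together with \eqref{eq:trF} and \eqref{eq:RR}, gives the same value for $\Theta_k(a,ja)$. The form $\vartheta$ vanishes along this family, whose members are integrable. So $\Xi=0$ by Lemma \ref{lem:rigid}.

If $n=1$, take the product of $M$ with a fixed flat two-torus. This multiplies $\Xi$ by the area of the torus, so the previous case applies.
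\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof1}

By \eqref{eq:conn}, \eqref{eq:both} and Stokes' theorem,
$$v_k(\ga)=\int_{[0,1]^2}J^*\Om_k-k\int_0^1\tr\bigl(H_t\Pi_k(j_t)\bigr)dt+i\int_0^1\tr\bigl(\nabla_{X_{H_t}}\Pi_k(j_t)\bigr)dt .$$
The first two terms have expansions in integer powers of $k$, by Proposition \ref{prop:exp} and \eqref{eq:adm}. The diagonal value of the kernel of $\nabla_X\Pi_k$ has the expansion
$$k^{n+1/2}\sum_rk^{-r/2}(X(x)\cdot\partial_u)(p_rB_x)(0,0),$$
in which only odd $r$ contribute. This proves \eqref{eq:I}. By Lemma \ref{lem:cob}, the $I_\ell$ are functions on $\G$, and
\begin{equation}\label{eq:dI}
\delta I_{-1}=0,\qquad\delta I_\ell(\ga,\ga')=\int_{\triangle(\ga,\ga')}\Om^{(\ell)}\quad(\ell\geqslant0).
\end{equation}
Write $v_k-P_k\sim(\frac k{2\pi})^n\sum_{\ell\geqslant-1}k^{-\ell}\rho_\ell$. Proposition \ref{prop:loop} is the third assertion of the theorem. It shows that each $\rho_\ell$ is a function on $\ham$ vanishing at the identity.

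We have $\delta\rho_{-1}=0$. We also have $\delta\rho_0=0$, because $\Om^{(0)}=\Theta^{(0)}$ by Proposition \ref{prop:FU} and \eqref{eq:trF}. So $\rho_{-1}=\rho_0=0$ by Lemma \ref{lem:unique}.

Let $\rho(\ga)=\int_{[j_0,\phi_*j_0]}\vartheta$. Since $\vartheta$ is invariant, its integral over the boundary of $\triangle(\ga,\ga')$ is $-\delta\rho(\ga,\ga')$. Proposition \ref{prop:second} gives
$$\delta\rho_1(\ga,\ga')=-\frac7{72}\int_{\triangle(\ga,\ga')}d\vartheta=\frac7{72}\,\delta\rho(\ga,\ga').$$
By Lemma \ref{lem:unique} again, $\rho_1=\frac7{72}\rho$. This is the second assertion.

It remains to identify $I_{-1}$ and $I_0$, which are the two leading coefficients of $P_k$. By \eqref{eq:RR}, $\dim\Hilb_k=(\frac k{2\pi})^n\Vol(M)(1+\la'/k+\bigo(k^{-2}))$. So \eqref{eq:centre} shows that
$$I_{-1}=-\ca,\qquad I_0=-\la'\ca-\tfrac12\Sh_{j_0}$$
on the paths $\ga^c$. In each equality the two sides have the same coboundary, by \eqref{eq:dI} and \eqref{eq:area}. Lemma \ref{lem:unique} concludes the proof. \qed

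\section{Proof of Theorems \ref{theo:defect} and \ref{theo:no}}\label{sec:proof2}

\subsection{The holonomy around a triangle}

We first prove \eqref{eq:defect}. For smooth functions $f,g$ on $M$, Lemma \ref{lem:small} gives
\begin{equation}\label{eq:toep}
[T_k(f),T_k(g)]=\bigo(k^{-1}),\qquad\Pi_k\bigl(\partial_aT_k(f)\bigr)\Pi_k=\bigo(k^{-1}).
\end{equation}
For the second estimate, note that the leading term is $f(x)B_x(\partial_aB_x)B_x$, which vanishes because $B_x$ is a projector. So parallel transport intertwines the operators $T_k(f)$ up to $\bigo(k^{-1})$.

Let $s\mapsto J(s,t)$ be a smooth parametrization of the boundary of the triangle with vertices $j_0$, $\pi(\ga_t)_*j_0$, $\pi(\ga_t\ga'_t)_*j_0$. Let $\A_t\in\Ci(M)$ be the area function of this triangle. By equivariance of the connection, the holonomy along this loop is
$$\eta_t=\Psi_k(\ga_t\ga'_t)\,\Psi_k(\ga'_t)^{-1}\,\Psi_k(\ga_t)^{-1}.$$
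Let $\mathcal T_{s,t}$ be the parallel transport from $J(0,t)$ to $J(s,t)$. The formula for the variation of the holonomy, Proposition \ref{prop:FU} and \eqref{eq:toep} give
$$\eta_t^{-1}\dot\eta_t=\int_0^1\mathcal T_{s,t}^{-1}R_k(\partial_sJ,\partial_tJ)\mathcal T_{s,t}\,ds=-\frac i2T_k(\dot\A_t)+\bigo(k^{-1}),$$
since $\dot\A_t(x)=\int_0^1\si_x(\partial_tJ,\partial_sJ)\,ds$. By Duhamel's formula and \eqref{eq:toep}, the path $u_t=\exp(-\frac i2T_k(\A_t))$ satisfies the same equation. Hence the path $\eta_tu_t^{-1}$, which starts at the identity, has length $\bigo(k^{-1})$. This proves \eqref{eq:defect}.

The distance from $\wt\exp(-\frac i2T_k(\A_1))$ to the identity is at most $\frac12\max|\A_1|$. By \eqref{eq:area} and the compactness of $M$, this is less than $n\pi/4$. The upper bound of Theorem \ref{theo:defect} follows.

\subsection{Oscillating Hamiltonians}

In Darboux coordinates $(x,y)$, a compatible structure corresponds to a symmetric matrix $\tau$ with $\op{Im}\tau>0$, its $(1,0)$-forms being spanned by the components of $dx+\tau dy$. One has $\nu=(\tau-i)(\tau+i)^{-1}$. For $n=1$, $2\si_x$ is the hyperbolic area form. The flow of a Hamiltonian $H(y)$ is $(x,y)\mapsto(x-tH'(y),y)$. It sends $\tau(y)$ to $\tau(y)+tH''(y)$, where $H''$ is the Hessian matrix.

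Let $\mathcal U\subset M$ be a finite disjoint union of Darboux charts, in which $j_0$ is given by $\tau_0$. Let $\chi\in\Ci_c(\mathcal U)$, and let $b$ be a smooth periodic function on $\R^n$. Denote by $\ga^\ep$ the path generated by $\ep^2\chi(x,y)\,b(y/\ep)$.

Let $\Xi$ be a natural two-form of weight $w$. Integrate its density over the geodesic triangle of structures on $\R^{2n}$ with vertices
$$\tau,\qquad\tau+tb''(y),\qquad\tau+2tb''(y),$$
where $\tau$ is constant. We obtain a function $\Gamma(\tau,t,y)$, periodic in $y$. Let $\bar\Gamma(\tau,t)$ be its mean value.

\begin{lemma}\label{lem:osc}
$\displaystyle\lim_{\ep\to0}\ep^w\int_{\triangle(\ga^\ep,\ga^\ep)}\Xi=\int_{\mathcal U}\bar\Gamma(\tau_0,\chi)\,\mu$.
\end{lemma}

\begin{proof}
Only the support of $\chi$ contributes. Near a point $z_0=(x_0,y_0)$ of this support, write $(x,y)=z_0+\ep(X,Y)$. In the coordinates $(X,Y)$, with their standard symplectic form, the flow is generated by $\chi(z_0+\ep(X,Y))\,b(y_0/\ep+Y)$. This function equals $\chi(z_0)b(y_0/\ep+Y)+\bigo(\ep)$, and $j_0$ is given by $\tau_0(z_0)+\bigo(\ep)$. Both estimates hold with all derivatives on bounded sets, uniformly in $z_0$.

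So the rescaled triangle is $\bigo(\ep)$-close, in the same sense, to the model triangle. Rescaling multiplies a density of weight $w$ by $\ep^w$. Hence $\ep^w$ times the contribution of $z_0$ is $\Gamma(\tau_0(z_0),\chi(z_0),y_0/\ep)+\bigo(\ep)$. Integrating in $z_0$ and averaging over the fast variable gives the result.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{theo:defect}]
A linear symplectic change of coordinates transforms the triangle $(\tau,\tau+t\op{id},\tau+2t\op{id})$ into a product of $n$ hyperbolic triangles $(i,i+t\theta_p,i+2t\theta_p)$, where the $\theta_p>0$ are the eigenvalues of $(\op{Im}\tau)^{-1}$. These triangles are positively oriented, and their angles tend to zero as $t\to\infty$. So the $\si_x$-area tends to $n\pi/2$, locally uniformly in $\tau$.

Let $0<\theta<1$. Choose $b$ with $b''=\op{id}$ on a proportion at least $1-\theta$ of a period. Choose $\mathcal U$ and $\chi_0\in\Ci_c(\mathcal U)$ with $\chi_0=1$ on a proportion at least $1-\theta$ of $M$. Apply Lemma \ref{lem:osc} to $\Xi=\si$ and $\chi=t\chi_0$, and let $t\to\infty$. On the remaining set, the area is at least $-n\pi/2$. We obtain
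$$\sup\delta\Sh_{j_0}\geqslant(1-4\theta)\frac{n\pi}2\Vol(M).$$
Together with \eqref{eq:area}, this proves that $\sup|\delta\Sh_{j_0}|=\frac{n\pi}2\Vol(M)$.

Along a path in $\op U(\Hilb_k)$, the argument of the determinant varies by at most $\dim\Hilb_k$ times the length. Therefore
$$\tilde d\bigl(\wt\Psi_k(\ga\ga'),\wt\Psi_k(\ga)\wt\Psi_k(\ga')\bigr)\geqslant\frac{|\delta v_k(\ga,\ga')|}{\dim\Hilb_k}\xrightarrow[k\to\infty]{}\frac{|\delta\Sh_{j_0}(\ga,\ga')|}{2\Vol(M)} .$$
So the constant $n\pi/4$ cannot be lowered.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{theo:no}]
We take $\Xi=\Om^{(\ell)}$ and $b=-\cos y_1-\frac14\cos2y_1$, and we compute $\bar\Gamma(\tau,t)$ for small $t$. There is a linear symplectic change of coordinates which sends $\tau$ to $i\op{id}$ and replaces $y_1$ by $\kappa y_1$, where $\kappa=|dy_1|_\tau>0$. In the new coordinates, the only non-zero entry of $b''$ is $g=\kappa^2(\cos\kappa y_1+\cos2\kappa y_1)$. The vertices of the triangle are $0$, $\nu(t)$, $\nu(2t)$, with only non-zero entry
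$$\nu(t)=\frac{tg}{2i+tg}=t\nu_1+t^2\nu_2+\bigo(t^3),\qquad\nu_1=-\frac{ig}2,\quad\nu_2=\frac{g^2}4 .$$
The map $\nu\mapsto-\nu$ is an isometry. So geodesics between points of size $\bigo(t)$ are affine up to $\bigo(t^3)$, and the triangle is
$$(u,s)\mapsto u\bigl((1-s)\nu(t)+s\nu(2t)\bigr)+\bigo(t^3),$$
with all derivatives. The density $q$ of $\Om^{(\ell)}$ is alternating, and $\frac12\nu(t)\wedge\nu(2t)=t^3\nu_1\wedge\nu_2+\bigo(t^4)$. Hence $\Gamma=t^3q(\nu_1,\nu_2)+\bigo(t^4)$, where $q$ is evaluated at the flat structure.

By Lemma \ref{lem:all}, applied on a torus with suitable periods, the mean value of $q(\nu_1,\nu_2)$ is that of $-\frac14f_\ell\,g\,(-\frac12\partial_{y_1}^2)^\ell(g^2)$. Therefore
$$\bar\Gamma(\tau,t)=-\frac{f_\ell}{16}\,(2+4^\ell)\,\kappa^6\Bigl(\frac{\kappa^2}2\Bigr)^\ell t^3+\bigo(t^4),$$
locally uniformly in $\tau$. The coefficient of $t^3$ is non-zero, and its sign does not depend on $\tau$.

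Take for $\chi$ a small multiple of a non-negative bump function. By \eqref{eq:dI} and Lemma \ref{lem:osc}, $\ep^{2\ell}\delta I_\ell(\ga^\ep,\ga^\ep)$ has a non-zero limit, while $\delta I_m(\ga^\ep,\ga^\ep)=\bigo(\ep^{-2m})$ for $0\leqslant m<\ell$. So a linear combination whose last term is $I_\ell$, with $\ell\geqslant1$, has an unbounded coboundary.
\end{proof}

\subsection{The sphere at a fixed level}

We prove the second part of Theorem \ref{theo:no}. Fix $k\geqslant1$. Outside the poles, we use coordinates $x\in\R/2\pi\mathbb Z$ and $y\in(0,1)$, with $\om=dx\wedge dy$ and $\nabla=d+iy\,dx$. The round structure is $\tau_0=i/(2y(1-y))$. Let $\tau(y)$ be equal to $\tau_0$ near the poles. Solving $(\nabla_y-\tau\nabla_x)\psi=0$, we find that the holomorphic sections of $L^k$ have the orthogonal basis
$$\psi_m^\tau=\exp\bigl(iS_m(y)-imx\bigr),\qquad S_m(y)=\int_{m/k}^y(ku-m)\tau(u)\,du,\qquad0\leqslant m\leqslant k .$$
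Note that $\op{Im}S_m\geqslant0$. Let $\langle\cdot\rangle_m$ be the average for the probability measure $Z_m^{-1}\exp(-2\op{Im}S_m)\,dy$ on $(0,1)$, where $Z_m$ is the normalizing constant. On these structures, the connection is diagonal in the normalized basis, with coefficients $i\langle d\op{Re}S_m\rangle_m$.

Let $g\in\Ci_c(0,1)$ be non-negative, and let $\ga$ be generated by a function $H(y)$ with $H''=g$. By \eqref{eq:KS}, $(\ga_t)_*\psi_m^{\tau_0}=\exp(-itkH(m/k))\,\psi_m^{\tau_0+tg}$. Consequently
$$v_k(\ga)=-k\sum_{m=0}^kH\Bigl(\frac mk\Bigr)+\Lambda(g),\qquad\Lambda(g)=\sum_{m=0}^k\int_0^1\langle\partial_s\op{Re}S_m\rangle_m\,ds,$$
where $S_m$ is computed along the geodesic $(\tau_s)$ from $\tau_0$ to $\tau_0+g$. Over each $y$, this geodesic is an arc of a circle centred on the real axis. If $l$ is the maximum of the hyperbolic lengths of these arcs, then
\begin{equation}\label{eq:arc}
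0\leqslant\partial_s\op{Re}\tau_s\leqslant l\op{Im}\tau_s,\qquad\op{Im}\tau_s\leqslant\op{Im}\tau_0+g .
\end{equation}
In particular $0\leqslant\partial_s\op{Re}S_m\leqslant l\op{Im}S_m$.

We claim that $\Lambda(tg)=\bigo(\log^2t)$ as $t\to\infty$. For $tg$, we have $l=\bigo(\log t)$. By \eqref{eq:arc}, $\op{Im}S_m$ is bounded on $\{|y-m/k|\leqslant1/t\}$, uniformly in $s$ and in large $t$. So $Z_m\geqslant c/t$ for some $c>0$. Jensen's inequality gives
$$\langle2\op{Im}S_m\rangle_m\leqslant\log\langle\exp(2\op{Im}S_m)\rangle_m=-\log Z_m=\bigo(\log t),$$
which proves the claim.

Suppose that $|\delta v_k|\leqslant C$. Comparing $\ga$ with its $t$-th power, we get $|\Lambda(g)-\Lambda(tg)/t|\leqslant C$ for every positive integer $t$. By the claim, $\Lambda(g)\leqslant C$ for all $g\geqslant0$.

Now let $A>2C$. Choose $g\geqslant0$ supported in $(0,\ep)$, with $\int_0^1ku\,g(u)\,du=A$. By \eqref{eq:arc}, $Z_0\geqslant c\exp(-2A)$ along the geodesic, where $c>0$ depends only on $k$. So if $\ep$ is small enough, $(0,\ep)$ has probability at most $\frac12$ for $\langle\cdot\rangle_0$, for all $s$. On $(\ep,1)$, the function $\op{Re}S_0$ does not depend on $y$, and it increases from $0$ to $A$ with $s$. All the other contributions to $\Lambda(g)$ are non-negative. Hence $\Lambda(g)\geqslant A/2>C$, a contradiction. \qed

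\end{document}
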